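\documentclass[a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tp}{tp}
\newcommand{\Gu}{\mathbb{G}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\Fr}{Fra\"{\i}ss\'e}

\title[Hall's group, the Gurarij space and the Poulsen simplex]{Determining the normal subgroups of the automorphism groups of Hall's group, the Gurarij space and the Poulsen simplex}
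\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C15, 20E32, 20F28, 20F50, 46B04, 46A55}
\keywords{automorphism group, simple, Hall's universal group, Gurarij space, Poulsen simplex}

\begin{document}

\begin{abstract}
We show that the outer automorphism group of Hall's universal locally finite group is simple, that the linear isometry group of the Gurarij space is simple modulo $\{\pm1\}$, and that the group of affine homeomorphisms of the Poulsen simplex is simple. In each case the number of conjugates needed is bounded by an absolute constant. The known simplicity theorems for stationary independence relations are not used; instead we amalgamate a cycle of finite configurations. For Hall's group this rests on the residual finiteness of pentagons of finite groups, and for the other two structures on the Hahn--Banach theorem.
\end{abstract}

\maketitle

\section{Introduction}

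A \emph{\Fr{} structure} is a countable structure in which all isomorphisms between finitely generated substructures are induced by automorphisms. There is a parallel notion for separable metric structures, where such isomorphisms need only be approximated by automorphisms (\cite{Ben15}). Several examples were discovered independently of the general theory, and each became a central object in its own field: the rational order, the Urysohn space, the Rado graph, Hall's universal group, the Poulsen simplex and the Gurarij space. The automorphism groups of the first three feature in well-known simplicity theorems. In this paper we determine all normal subgroups of the automorphism groups of the last three. To our knowledge, none of these three cases was previously known.

\subsection{Background}

\subsubsection*{Classical results}
Early work treated one structure at a time. For instance, Truss proved that the automorphism group of the Rado graph is simple (\cite{Tru85}). A detailed history is given in \cite[Section 1]{BSWY26}.

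\subsubsection*{Techniques using Baire category and independence relations}
Lascar (\cite{Las92}) introduced a Baire category argument for showing that a product of a few conjugacy classes is large. Macpherson and Tent applied it to free amalgamation classes (\cite{MT11}). Tent and Ziegler then isolated the notion of a stationary independence relation. They proved that the isometry group of the Urysohn space is simple modulo bounded isometries, and that of the bounded Urysohn space is simple (\cite{TZ13a}, \cite{TZ13b}). Their method has been extended to Hrushovski constructions (\cite{EGT16}), to generalised metric spaces (\cite{EHKLZ21}) and to asymmetric structures (\cite{Li21}, \cite{CKT21}).

\subsubsection*{Beyond independence relations}
Bernert, Sullivan, Winkel and Yang (\cite{BSWY26}) treat structures with no stationary weak independence relation (SWIR), such as the generic hypertournaments, by passing to a stabiliser which has one. In their final section they ask what can be proved about normal subgroups without the SWIR machinery; see also \cite{Sul26}. That question was our starting point.

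\subsection{New results: Hall's universal group}

\begin{defn}[\cite{Hal59}]
\emph{Hall's universal group} $H$ is the \Fr{} limit of the class of finite groups. It is the unique countable locally finite group which contains a copy of every finite group, and in which every isomorphism between finite subgroups is induced by an inner automorphism.
\end{defn}

The group $H$ is simple, so $\Inn(H)\cong H$ is a minimal normal subgroup of $\Aut(H)$. Answering questions of Hickin (\cite{Hic78}), Paolini and Shelah showed that $\Aut(H)$ is complete and that $\Inn(H)$ is its largest \emph{locally finite} normal subgroup (\cite{PS18}). We show that there are no further normal subgroups of any kind.

\begin{thmA}
The product of any $20$ conjugacy classes of non-inner automorphisms of $H$ is equal to $\Aut(H)$. Hence $\Out(H)$ is simple, and the only non-trivial proper normal subgroup of $\Aut(H)$ is $\Inn(H)$.
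\end{thmA}

\subsection{New results: the Gurarij space and the Poulsen simplex}

\begin{defn}
The \emph{Gurarij space} $\Gu$ is the \Fr{} limit of the finite-dimensional real normed spaces (\cite{Gur66}, \cite{Lus76}). We write $\Iso(\Gu)$ for its group of surjective linear isometries. The \emph{Poulsen simplex} $\Po$ is the unique metrisable Choquet simplex with more than one point whose extreme points are dense (\cite{Pou61}, \cite{LOS78}). We write $\Aut(\Po)$ for its group of affine homeomorphisms.
\end{defn}

\begin{thmB}
The product of any $12$ conjugacy classes of $\Iso(\Gu)\setminus\{\pm1\}$ is equal to $\Iso(\Gu)$. Hence the only non-trivial proper normal subgroup of $\Iso(\Gu)$ is $\{\pm1\}$.
\end{thmB}

\begin{thmC}
The product of any $12$ non-trivial conjugacy classes of $\Aut(\Po)$ is equal to $\Aut(\Po)$. Hence $\Aut(\Po)$ is simple.
\end{thmC}

All three theorems concern abstract normal subgroups, and inverses of the given classes are not needed.

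\subsection{Why these structures? The approach: closing a cycle}

These structures present two different obstacles. For finite groups, the natural amalgam is the amalgamated free product, which is infinite, and one has to choose a finite quotient of it. For $\Gu$ and $\Po$ there is a natural amalgam, the pushout, but homogeneity is only approximate. An error cannot be carried along a back-and-forth construction as though it were zero.

Suppose we wish to approximate an automorphism $f$, on a finite or finite-dimensional piece $Z$, by a product of conjugates of $g_1,\dots,g_n$. We proceed as follows.
\begin{itemize}
\item \textbf{Step 1:} For each $i$ separately, find a copy of $Z$ which $g_i$ moves as freely as possible.
\item \textbf{Step 2:} Show that a sufficiently long cycle of such configurations can be amalgamated.
\item \textbf{Step 3:} Apply this to the $n$ configurations from Step 1 together with the configuration $(Z,fZ)$, and read off the conjugating elements from the amalgam.
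\end{itemize}
Baire category then turns approximation into equality. This last argument is that of \cite{Las92} and \cite{TZ13a}. In Step 1 we make the copy of $Z$ behave differently towards an auxiliary object and its image under $g_i$; this idea also appears in \cite{MT11} and \cite{TZ13a}. Here the auxiliary object is a centralising element for $H$, and an extreme functional for $\Gu$ and $\Po$.

\subsection{The structure of the paper}
\begin{itemize}
\item \textbf{Section \ref{s:cat}: the category lemma.} This is common to all three theorems.
\item \textbf{Section \ref{s:hall}: Hall's universal group.} We prove Theorem A. The cycle is a pentagon of finite groups.
\item \textbf{Section \ref{s:gp}: the Gurarij space and the Poulsen simplex.} We prove Theorems B and C simultaneously. The cycle is given some slack, which absorbs the errors.
\item \textbf{Section \ref{s:qns}: further questions.}
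\end{itemize}

\section{The category lemma}\label{s:cat}

\begin{notn}
We write $g^v=v^{-1}gv$ and $g^V=\{g^v\mid v\in V\}$. Inclusion maps are denoted by $\iota$.
\end{notn}

\begin{lem}[cf.\ \cite{Las92}, \cite{TZ13a}]\label{l:cat}
Let $G$ be a Polish group and let $\mathcal N\sub G$ be closed under conjugation. Suppose that, for all $g_1,\dots,g_n\in\mathcal N$:
\begin{enumerate}[label=(\roman*)]
\item for each identity neighbourhood $V$, the set $g_n^V\cdots g_1^V$ is somewhere dense;
\item the set $g_n^G\cdots g_1^G$ is dense.
\end{enumerate}
Then the product of any $2n$ conjugacy classes contained in $\mathcal N$ is $G$.
\end{lem}

\begin{proof}
Fix $g_1,\dots,g_n\in\mathcal N$. Define $\pi:G^n\to G$ by $\pi(h_1,\dots,h_n)=g_n^{h_n}\cdots g_1^{h_1}$, and let $C$ be its image. By (i), applied to conjugates of the $g_i$, each non-empty open set has somewhere dense image. So preimages of closed nowhere dense sets are nowhere dense, and preimages of meagre sets are meagre.

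Let $U\sub G$ be non-empty and open. By (ii), the open set $\pi^{-1}(U\cap C)=\pi^{-1}(U)$ is non-empty, so $U\cap C$ is non-meagre. As $C$ is analytic, it has the Baire property (\cite{Kec95}), and therefore it is comeagre. Finally, if $C,C'$ are comeagre and $f\in G$, then $C$ meets $fC'^{-1}$, so $f\in CC'$.
\end{proof}

\section{Hall's universal group}\label{s:hall}

In this section $G=\Aut(H)$. This is a Polish group, in which the pointwise stabilisers $G_{(A)}$ of finite subgroups $A$ form a neighbourhood basis of the identity.

An amalgamated free product of two finite groups is virtually free (\cite{Ser80}), and so residually finite. By the defining properties of $H$, any finite group containing a finite subgroup $B\le H$ embeds in $H$ over $B$. Together these give \emph{strong amalgamation}: if $A\le C$ are finite groups, $B\le H$ is finite and $\alpha:A\to B$ is an embedding, then $\alpha$ extends to an embedding $\gamma:C\to H$ with $\gamma C\cap B=\alpha A$.

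\subsection{Step 1: non-inner automorphisms move finite subgroups freely}

\begin{lem}\label{l:inner}
Let $g\in G$ be non-inner and let $P\le H$ be finite. Then there is $x\in C_H(P)$ with $\langle x\rangle\cap P=1$ and $gx\notin\langle P,x\rangle$.
\end{lem}

\begin{proof}
Suppose not. Choose $Y\cong\Sym(m)$ with $m\ge7$ and $P\le Y\le H$, and let $C=C_H(Y)$. As $Y$ has trivial centre, $Y\cap C=1$. So $gx\in Y\times\langle x\rangle$ for all $x\in C$.

We first show that $g$ fixes $C$ pointwise. Let $x\in C$. Extending $Y\times\langle x\rangle$ inside $H$, we find $S\cong\Alt(r)$ with $r>|Y|$ and $x\in S\le C$. Then $g$ maps $S$ into $Y\times S$. The projection of this map to $Y$ is trivial, since $S$ is simple and larger than $Y$. So $gs\in\langle s\rangle$ for all $s\in S$. Thus $g$ fixes the involutions of $S$, which generate $S$, and $gx=x$.

Next, each finite $F\le H$ satisfies $C_H(C_H(F))=F$. Indeed, if $y\notin F$, then by strong amalgamation some embedding of $\langle F,y\rangle$ over $F$ moves $y$, and this embedding is conjugation by an element of $C_H(F)$. It follows that $gF=F$ for every finite $F\ge Y$. All automorphisms of $Y$ are inner. So, after composing $g$ with conjugation by an element of $Y$, we may assume that $g$ fixes both $Y$ and $C$ pointwise.

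By Cayley's theorem, each finite subgroup of $H$ lies in a subgroup $F\cong\Sym(r)$ containing $Y$, such that $Y$ acts freely on the $r$ letters. On $F$, the automorphism $g$ is conjugation by some $w\in F$. As $g$ fixes $Y$ and $C$, the element $w$ lies in the centre of $C_F(Y)\cong Y\wr\Sym(r/|Y|)$, which is trivial. Hence $g$ is the identity, a contradiction.
\end{proof}

\begin{lem}\label{l:separate}
Let $g\in G$ be non-inner, let $P\le H$ be finite, and let $\beta:P\to Z$ be an embedding into a finite group. Then there is an embedding $e:Z\to H$ with $e\beta=\iota$ and $eZ\cap geZ= P\cap gP$.
\end{lem}

\begin{proof}
Identify $P$ with $\beta P$. Apply Lemma \ref{l:inner} to $g^{-1}$, obtaining $x$ with $\langle P,x\rangle=P\times\langle x\rangle$ and $y:=g^{-1}x\notin P\times\langle x\rangle$. Let $J=\langle P,gP,x,y\rangle$, and consider
\[(Z\times\langle x\rangle)\ *_{P\times\langle x\rangle}\ J.\]
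By the normal form theorem, no $z\in Z\setminus P$ lies in $J$ or commutes with $y$. Pass to a finite quotient in which both factors embed and these finitely many statements remain true, and embed this quotient in $H$ over $J$. This gives $e:Z\to H$ over $P$.

Suppose $ez=gez'$. This element commutes with $x$, so $ez'$ commutes with $y$, and hence $z'\in P$. Then $ez\in gP\sub J$, so $z\in P$. The reverse inclusion is clear.
\end{proof}

\subsection{Step 2: closing a pentagon}

The following is the one deep ingredient in the proof of Theorem A. Residual finiteness of polygons of finite groups was first established by Wise (\cite{Wis02}). We indicate how the exact statement we need follows from Agol's theorem.

\begin{fact}\label{f:pent}
Let $A$ and $E_j\le V_j$, for $j\in\Z/5\Z$, be finite groups. Suppose we are also given embeddings $E_j\to V_{j+1}$ and $A\to E_j$. Assume that, for each $j$, the two resulting maps $A\to V_j$ agree, and that the images of $E_{j-1}$ and $E_j$ in $V_j$ intersect exactly in the image of $A$. Then there are a finite group $Q$ and embeddings $V_j\to Q$ such that, for each $j$, the two resulting maps $E_j\to Q$ agree.
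\end{fact}

\begin{proof}
The data form a simple complex of groups over a pentagon, which we metrise as a regular right-angled hyperbolic pentagon. The link at the $j$th vertex in the local development is the bipartite graph with vertex set $V_j/E_{j-1}\sqcup V_j/E_j$ and edge set $V_j/A$. By the intersection assumption it has no multiple edges, so its girth is at least $4$.

By \cite[Theorem II.12.28]{BH99}, the groups $V_j$ embed in the direct limit $\Gamma$, and $\Gamma$ acts properly and cocompactly on a CAT($-1$) complex of pentagons. So $\Gamma$ is hyperbolic. Cut each pentagon into five squares by joining its centre to the midpoints of its sides. The new links are $5$-cycles and complete bipartite graphs, so we obtain a CAT($0$) square complex. By \cite[Theorem 1.1]{Ago13}, a hyperbolic group acting properly and cocompactly on a CAT($0$) cube complex is virtually special, and hence residually finite (\cite{HW08}). Let $Q$ be a finite quotient of $\Gamma$ in which each $V_j$ embeds.
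\end{proof}

Let $Z$ be a finite group. We call two pairs $(e,e')$, $(d,d')$ of embeddings $Z\to H$ \emph{conjugate} if $(d,d')=(ve,ve')$ for some $v\in G$.

\begin{lem}\label{l:chain}
Let $(e_i,e_i')$, for $1\le i\le r$, be pairs of embeddings $Z\to H$. Then there are embeddings $z_0,\dots,z_r:Z\to H$ such that each $(z_{i-1},z_i)$ is conjugate to $(e_i,e_i')$, and $z_0Z\cap z_rZ\sub z_iZ$ for all $i$.
\end{lem}

\begin{proof}
Let $z_0=e_1$. Given $z_0,\dots,z_{i-1}$, use strong amalgamation to extend $z_{i-1}e_i^{-1}$ to an embedding $\gamma$ of $\langle e_iZ,e_i'Z\rangle$ whose image meets $\langle z_0Z,\dots,z_{i-1}Z\rangle$ only in $z_{i-1}Z$. Put $z_i=\gamma e_i'$. Then $z_0Z\cap z_iZ\sub z_0Z\cap z_{i-1}Z$.
\end{proof}

\subsection{Step 3: reading off the conjugates}

\begin{prop}\label{p:hall}
Let $g_1,\dots,g_{10}\in G$ be non-inner, let $A\le H$ be finite and let $V=G_{(A)}$. Then the closure of $g_{10}^V\cdots g_1^V$ contains a non-empty open set $U$. If $A=1$, we may take $U=G$.
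\end{prop}

\begin{proof}
\emph{The open set.} Let $P_i=\langle A,g_i^{-1}A\rangle$. We define embeddings $\beta_i:P_i\to H$ and $\alpha_i:A\to H$. Start with $\alpha_0=\iota$ and $\beta_1=\iota$. Given $\beta_i$, let $\alpha_i=\beta_ig_i^{-1}|_A$. For $i<10$, use strong amalgamation to choose $\beta_{i+1}$ extending $\alpha_i$ with
\begin{equation}\label{e:int1}
\beta_iP_i\cap\beta_{i+1}P_{i+1}=\alpha_iA.
\end{equation}
Likewise choose an embedding $p:\beta_{10}P_{10}\to H$ with $p\alpha_{10}=\iota$ and
\begin{equation}\label{e:int2}
p\beta_{10}P_{10}\cap P_1=A.
\end{equation}
Let $U$ be the set of automorphisms extending $p$. It is non-empty and open, and equals $G$ if $A=1$.

Fix $f\in U$ and a finite subgroup $Z\le H$ containing every $\beta_iP_i$. It suffices to find $v_1,\dots,v_{10}\in V$ such that $g_{10}^{v_{10}}\cdots g_1^{v_1}$ agrees with $f$ on $Z$.

\emph{Eleven pairs.} For $1\le i\le10$, Lemma \ref{l:separate} gives $e_i:Z\to H$ with $e_i\beta_i=\iota$ such that, writing $e_i'=g_ie_i$,
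\begin{equation}\label{e:overlap}
e_i(x)=e_i'(y)\ \Longrightarrow\ x,y\in\beta_iP_i.
\end{equation}
Put $(e_{11},e_{11}')=(f|_Z,\iota)$, and read indices modulo $11$. By the choice of the $\alpha_i$ and of $p$, we have
\begin{equation}\label{e:base}
e_i\alpha_{i-1}=e_i'\alpha_i=\iota\qquad\text{for all } i.
\end{equation}
We claim that there are embeddings $z_i:Z\to H$, for $i\in\Z/11\Z$, with each $(z_{i-1},z_i)$ conjugate to $(e_i,e_i')$.

\emph{The pentagon.} Group the eleven pairs into the five blocks
\[(2,3),\quad(4,5),\quad(6,7),\quad(8,9),\quad(10,11,1),\]
and apply Lemma \ref{l:chain} to each block separately. By \eqref{e:base}, the maps $z_i\alpha_i$ within one block all coincide, giving a single copy of $A$. We check that the first and last copies of $Z$ in the block meet only in this copy of $A$.
\begin{itemize}
\item In a block $(i,i+1)$, a common element has the form $z_i(y)$. By \eqref{e:overlap} for $i$ and $i+1$, we have $y\in\beta_iP_i\cap\beta_{i+1}P_{i+1}$. So $y\in\alpha_iA$ by \eqref{e:int1}.
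\item In the block $(10,11,1)$, a common element has the form $z_{10}(y)=z_0(x)$. By \eqref{e:overlap} we have $y\in\beta_{10}P_{10}$ and $x\in P_1$. As $(z_{10},z_0)$ is conjugate to $(f|_Z,\iota)$, we also have $f(y)=x$. So $x\in A$ by \eqref{e:int2}.
\end{itemize}

Now apply Fact \ref{f:pent}. The groups $E_j$ are five copies of $Z$, with $A$ embedded by $\alpha_1,\alpha_3,\alpha_5,\alpha_7,\alpha_9$. Each $V_j$ is generated by the first and last copies of $Z$ in one block. Embedding $Q$ in $H$ gives $z_1,z_3,z_5,z_7,z_9$. The resulting embedding of each $V_j$ extends to an automorphism of $H$, which carries the middle terms of that block to suitable values for the remaining $z_i$. This proves the claim.

\emph{The conjugates.} After applying an automorphism, we may assume $(z_{10},z_0)=(f|_Z,\iota)$. Then \eqref{e:base} gives $z_i\alpha_i=z_0\alpha_0=\iota$ for all $i$. For $1\le i\le10$, choose $v_i\in G$ with $v_iz_{i-1}=e_i$ and $v_iz_i=g_ie_i$. On $A$ we have $v_i=v_iz_{i-1}\alpha_{i-1}=e_i\alpha_{i-1}=\iota$, so $v_i\in V$. Finally $g_i^{v_i}z_{i-1}=z_i$, and therefore $g_{10}^{v_{10}}\cdots g_1^{v_1}$ agrees with $f$ on $Z$.
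\end{proof}

\begin{thmA}
The product of any $20$ conjugacy classes of non-inner automorphisms of $H$ is equal to $\Aut(H)$. Hence $\Out(H)$ is simple, and the only non-trivial proper normal subgroup of $\Aut(H)$ is $\Inn(H)$.
\end{thmA}

\begin{proof}
The first statement follows from Proposition \ref{p:hall} and Lemma \ref{l:cat}. So a proper normal subgroup of $G$ lies in $\Inn(H)\cong H$, which is simple (\cite{Hal59}). Also $\Inn(H)\neq G$, as $\Inn(H)$ is countable and $G$ is a non-discrete Polish group.
\end{proof}

\section{The Gurarij space and the Poulsen simplex}\label{s:gp}

We treat two cases at once.

\begin{notn}\hfill
\begin{itemize}
\item In \emph{case $\Gu$}, let $X=\Gu$. A \emph{space} is a real normed space, and a \emph{map} is a linear contraction.
\item In \emph{case $\Po$}, let $X$ be the space of continuous affine functions $\Po\to\R$, with the supremum norm. A \emph{space} is a linear space of continuous real functions on a compact set which contains the function $1$, again with the supremum norm. Subspaces must also contain $1$, and a \emph{map} is a linear contraction preserving $1$.
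\end{itemize}
An \emph{embedding} is an isometric map. Let $G$ be the group of surjective embeddings $X\to X$, with the topology of pointwise convergence. This is a Polish group. It is $\Iso(\Gu)$ in the first case, and it is isomorphic to $\Aut(\Po)$ in the second.

Let $K(E)$ be the set of maps $E\to\R$, with the weak* topology: this is the dual unit ball or the state space, respectively. We write $\|\cdot\|_E$ for the operator norm of a restriction to $E$. From now on, all spaces other than $X$ are finite-dimensional.
\end{notn}

By the Hahn--Banach theorem, if $\beta:E\to F$ is an embedding, then $\varphi\mapsto\varphi\beta$ maps $K(F)$ onto $K(E)$. This also holds for $F=X$. We use the following standard properties of $X$. For (i) and (ii) see \cite{Lus76}, \cite{KS13} and \cite{Lup18}; for (iii) and (iv) see \cite{LL71} and \cite{LOS78}.

\begin{fact}\label{f:X}\hfill
\begin{enumerate}[label=(\roman*)]
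\item Every finite-dimensional space embeds in $X$.
\item If $e,e':E\to X$ are embeddings and $\eta>0$, there is $v\in G$ with $\|ve-e'\|<\eta$.
\item There is an increasing sequence of subspaces $Y_N\sub X$ with dense union, each the image of an embedding of some $\ell_\infty^m$.
\item The extreme points of $K(X)$ are dense in $K(X)$.
\end{enumerate}
\end{fact}

\begin{defn}
The \emph{type} of a tuple of maps $e_j:E_j\to X$ is
\[\tp(e_1,\dots,e_k)=\{(\theta e_1,\dots,\theta e_k)\mid\theta\in K(X)\}\ \sub\ K(E_1)\times\dots\times K(E_k).\]
We give the product the maximum of the norm metrics, and compare types by Hausdorff distance.
\end{defn}

Note that $e_j$ is an embedding exactly when the type projects onto $K(E_j)$.

\begin{lem}\label{l:types}\hfill
\begin{enumerate}[label=(\roman*)]
\item Each non-empty compact convex set $L\sub\prod_jK(E_j)$, assumed symmetric in case $\Gu$, is a type.
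\item If $\tp(\bar e)$ and $\tp(\bar e')$ are at distance less than $\eta$, then there is $v\in G$ with $\|ve_j-e_j'\|<\eta$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Regard the elements of the $E_j$ as functions on $L$, and let $W$ be their span, with the supremum norm. By Hahn--Banach separation, every element of $K(W)$ is evaluation at a point of $L$. Now embed $W$ in $X$.

(ii): If the two types are equal, then $e_j(x)\mapsto e_j'(x)$ extends to an embedding of the span of the images, and Fact \ref{f:X}(ii) applies. In general, let $\eta'<\eta$ be the distance between the types. Use (i) to find $(\bar d,\bar d')$ of type
\[\{(s,t)\in\tp(\bar e)\times\tp(\bar e')\mid\|s-t\|\le\eta'\}.\]
Then $\|d_j-d_j'\|\le\eta'$, while $\tp(\bar d)=\tp(\bar e)$ and $\tp(\bar d')=\tp(\bar e')$. Apply the case of equal types twice.
\end{proof}

\subsection{Step 1: non-scalar automorphisms move subspaces freely}

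We first show that distinct extreme functionals can be prescribed independently on a copy of $Z$. This is an approximate finite-dimensional form of the selection theorem of Lazar and Lindenstrauss (\cite{LL71}), and we include a direct proof.

\begin{lem}\label{l:interp}
Let $P\sub X$, let $\beta:P\to Z$ be an embedding and let $\eta>0$. Let $\zeta_1,\dots,\zeta_k$ be extreme points of $K(X)$ with $\zeta_l\ne\pm\zeta_m$ for $l\ne m$. Let $\psi_1,\dots,\psi_k\in K(Z)$ satisfy $\|\psi_l\beta-\zeta_l\|_P<\eta$. Then there is a map $e:Z\to X$ with $\|e\beta-\iota\|<2\eta$ and $\|\zeta_le-\psi_l\|<2\eta$ for all $l$.
\end{lem}

\begin{proof}
Choose open neighbourhoods $O_l\sub K(X)$ of $\zeta_l$ such that the $2k$ sets $\pm O_l$ are pairwise disjoint, and $\|\psi_l\beta-\theta\|_P<\eta$ for all $\theta\in O_l$.

For each $N$, extend the coordinate functionals of $Y_N\cong\ell_\infty^m$ to elements $\theta_s\in K(X)$. On $Y_N$ we have $\zeta_l=\sum_sc_{ls}\theta_s$ with $\sum_s|c_{ls}|\le1$; in case $\Po$, the $c_{ls}$ are non-negative with sum $1$. Let $\mu_{l,N}$ be the probability measure on $K(X)$ which puts mass $|c_{ls}|$ at $\operatorname{sgn}(c_{ls})\theta_s$, and any remaining mass at $0$. Its barycentre agrees with $\zeta_l$ on $Y_N$. So every cluster point of $(\mu_{l,N})_N$ has barycentre $\zeta_l$. As $\zeta_l$ is extreme, every cluster point is the point mass at $\zeta_l$ (\cite[Proposition 1.4]{Phe01}). Thus $\mu_{l,N}(O_l)\to1$.

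Let $\pi_N:X\to Y_N$ be the map with coordinates $\theta_s$. It is a contractive projection, so $\|\pi_N-\iota\|_P\to0$. Fix $N$ such that $\|\pi_N-\iota\|_P<\eta$ and $\mu_{l,N}(O_l)>1-\eta$ for all $l$.

We define $e:Z\to Y_N$ by giving its coordinates $\theta_se\in K(Z)$.
\begin{itemize}
\item If $\sigma\theta_s\in O_l$ for some $l$ and some sign $\sigma$, put $\theta_se=\sigma\psi_l$. The pair $(l,\sigma)$ is unique, and $\sigma=1$ in case $\Po$.
\item Otherwise, choose $\theta_se$ with $\theta_se\beta=\theta_s|_P$.
\end{itemize}
Then $\|e\beta-\pi_N\|_P<\eta$, giving the first inequality. In the sum $\zeta_le=\sum_sc_{ls}\,\theta_se$, the terms with $\operatorname{sgn}(c_{ls})\theta_s\in O_l$ add up to $\mu_{l,N}(O_l)\psi_l$. The other terms have total norm less than $\eta$. This gives the second inequality.
\end{proof}

For $T\in G$, a subspace $P\sub X$ and an embedding $\beta:P\to Z$, define
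\[R(T,\beta)=\{(\varphi,\varphi')\in K(Z)^2\mid\text{there is }\theta\in K(X)\text{ with }\varphi\beta=\theta|_P\text{ and }\varphi'\beta=\theta T|_P\}.\]
This set is compact and convex, and symmetric in case $\Gu$. It contains $\tp(e,Te)$ whenever $e\beta=\iota$. The next lemma says that this upper bound is approximately attained.

\begin{lem}\label{l:free}
Suppose $T\ne\pm1$, and let $\eta>0$. Then there is a map $e:Z\to X$ with $\|e\beta-\iota\|<\eta$ such that $\tp(e,Te)$ is at distance less than $\eta$ from $R=R(T,\beta)$.
\end{lem}

\begin{proof}
By compactness, there is a positive $\eta_0<\eta/3$ with the following property. If $(\varphi,\varphi')\in K(Z)^2$ and $\theta\in K(X)$ satisfy $\|\varphi\beta-\theta\|_P\le2\eta_0$ and $\|\varphi'\beta-\theta T\|_P\le2\eta_0$, then $(\varphi,\varphi')$ is within $\eta/2$ of $R$. Take a finite $\eta_0$-net $(\varphi_j,\varphi_j')_j$ in $R$, with witnesses $\theta_j\in K(X)$.

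The closed sets $\{\xi\mid\xi T=\xi\}$ and $\{\xi\mid\xi T=-\xi\}$ have empty interior in $K(X)$. Indeed, if one of them had an interior point, then by considering line segments through that point it would be all of $K(X)$, giving $T=\pm1$. So by Fact \ref{f:X}(iv) we may successively choose extreme points $\xi_j$ with $\|\xi_j-\theta_j\|_{P+TP}<\eta_0$, such that all the points $\xi_j$, $\xi_jT$ are distinct, even up to sign. The points $\xi_jT$ are also extreme.

Apply Lemma \ref{l:interp} with $\eta_0$, prescribing $\varphi_j$ for $\xi_j$ and $\varphi_j'$ for $\xi_jT$. We obtain $e$ with $\|e\beta-\iota\|<2\eta_0$. By the choice of $\eta_0$, every point of $\tp(e,Te)$ is within $\eta/2$ of $R$. Conversely, $(\xi_je,\xi_jTe)$ is within $2\eta_0$ of $(\varphi_j,\varphi_j')$, so every point of $R$ is within $3\eta_0$ of $\tp(e,Te)$.
\end{proof}

\subsection{Step 2: closing a cycle with slack}

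Fix $T_1,\dots,T_6\in G\setminus\{\pm1\}$, a subspace $A\sub X$ and $\delta>0$. Let $P_i=A+T_i^{-1}A$. As in Section \ref{s:hall}, we join the spaces $P_i$ in a chain along copies of $A$, but now only up to an error $\delta$. Consider
\[L=\Big\{(\chi_1,\dots,\chi_6)\in\prod_iK(P_i)\ \Big|\ \|\chi_iT_i^{-1}-\chi_{i+1}\|_A\le\delta\text{ for }1\le i\le5\Big\}.\]
By Hahn--Banach, any single $\chi_i$ extends to an element of $L$. So does any pair $(\chi_i,\chi_{i+1})$ satisfying the $i$th inequality. By Lemma \ref{l:types}(i) there are therefore embeddings $\beta_i:P_i\to X$ with $\tp(\beta_1,\dots,\beta_6)=L$, and
\begin{equation}\label{e:slack}
\tp(\beta_i,\beta_{i+1})=\{(\chi,\chi')\mid\|\chi T_i^{-1}-\chi'\|_A\le\delta\}.
\end{equation}
In particular $\|\beta_iT_i^{-1}-\beta_{i+1}\|_A\le\delta$. After applying an element of $G$, we may assume $\|\beta_1-\iota\|_A<\delta$. Let
\[U=\{f\in G\mid\|f\beta_6T_6^{-1}-\beta_1\|_A<\delta\}.\]
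This set is open, and it is non-empty by Fact \ref{f:X}(ii). If $A$ is the smallest subspace ($0$ in case $\Gu$, the constants in case $\Po$), then $U=G$.

\begin{lem}\label{l:cycle}
Let $f\in U$, and let $Z\sub X$ contain every $\beta_iP_i$. Put $R_i=R(T_i,\beta_i)\sub K(Z)^2$ for $1\le i\le6$, and $R_0=\tp(f|_Z,\iota)$. Then there are embeddings $z_0,\dots,z_6:Z\to X$ with $\tp(z_6,z_0)=R_0$ and $\tp(z_{i-1},z_i)=R_i$ for $1\le i\le6$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of $(\varphi_0,\dots,\varphi_6)\in K(Z)^7$ with $(\varphi_6,\varphi_0)\in R_0$ and $(\varphi_{i-1},\varphi_i)\in R_i$ for $1\le i\le6$. Each $R_i$ projects onto both copies of $K(Z)$. So by Lemma \ref{l:types}(i), it suffices to show that $\Lambda$ projects onto each $R_i$.

Introduce witnesses $\theta_1,\dots,\theta_6\in K(X)$. The conditions to be satisfied are
\[(a_i)\ \ \varphi_{i-1}\beta_i=\theta_i|_{P_i},\qquad(b_i)\ \ \varphi_i\beta_i=\theta_iT_i|_{P_i},\qquad(c)\ \ (\varphi_6,\varphi_0)\in R_0.\]
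These link the unknowns $\varphi_0,\theta_1,\varphi_1,\dots,\theta_6,\varphi_6$ in a cycle. By Hahn--Banach, each condition can be solved for either of its two unknowns when the other is given. We make two observations.
\begin{enumerate}[label=(\arabic*)]
\item For $1\le j\le5$, there is $\varphi_j$ satisfying $(b_j)$ and $(a_{j+1})$ if and only if $\|\theta_j-\theta_{j+1}\|_A\le\delta$. This is \eqref{e:slack}, applied to $\chi=\theta_jT_j|_{P_j}$ and $\chi'=\theta_{j+1}|_{P_{j+1}}$.
\item If $(b_6)$, $(c)$ and $(a_1)$ hold, then $\|\theta_6-\theta_1\|_A\le\delta$. Indeed, write $(\varphi_6,\varphi_0)=(\theta f|_Z,\theta|_Z)$. On $A$ we have $\theta_6=\theta f\beta_6T_6^{-1}$ and $\theta_1=\theta\beta_1$, and $f\in U$.
\end{enumerate}

Suppose we are given an element of $R_i$, together with a witness $\theta_i$ if $i\ge1$. Below, ``solve'' means that we use the condition linking the unknown to a neighbour which has already been chosen.
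\begin{itemize}
\item Case $i=0$. Solve for $\theta_1$ and $\theta_6$. Put $\theta_2=\theta_3=\theta_4=\theta_5=\theta_1$.
\item Case $i=1$. Solve for $\theta_2$, and for $\varphi_6,\theta_6$. Put $\theta_3=\theta_4=\theta_5=\theta_1$.
\item Case $i=2$. Solve for $\theta_3$, and for $\theta_1,\varphi_0,\varphi_6,\theta_6$. Put $\theta_4=\theta_2$ and $\theta_5=\theta_1$.
\item Case $i=3$. Solve for $\theta_2$ and $\theta_4$. Put $\theta_1=\theta_5=\theta_3$. Then solve for $\varphi_0,\varphi_6,\theta_6$, starting from $\theta_1$.
\end{itemize}
In each case, (1) and (2) show that $\|\theta_j-\theta_{j+1}\|_A\le\delta$ for all $1\le j\le5$. So (1) supplies the $\varphi_j$ which have not yet been chosen. The cases $i=4,5,6$ are the mirror images of the cases $i=3,2,1$, obtained by reading the cycle backwards.
\end{proof}

\subsection{Step 3: reading off the conjugates}

\begin{prop}\label{p:gp}
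Let $V=\{v\in G\mid\|v-\iota\|_A<7\delta\}$. Then $U$ is contained in the closure of $T_6^V\cdots T_1^V$.
\end{prop}

\begin{proof}
Let $f\in U$, let $Z\sub X$ contain every $\beta_iP_i$, and let $0<\eta<\delta/24$. Take $z_0,\dots,z_6$ from Lemma \ref{l:cycle}. By Lemma \ref{l:types}(ii), after applying an element of $G$ we may assume
\[\|z_0-\iota\|<\eta,\qquad\|z_6-f\|_Z<\eta.\]
For $1\le i\le6$, Lemma \ref{l:free} and Lemma \ref{l:types}(ii) give a map $e_i:Z\to X$ and $v_i\in G$ with
\[\|e_i\beta_i-\iota\|<\eta,\qquad\|v_iz_{i-1}-e_i\|<\eta,\qquad\|v_iz_i-T_ie_i\|<\eta.\]
Then $\|T_i^{v_i}z_{i-1}-z_i\|=\|T_iv_iz_{i-1}-v_iz_i\|<2\eta$. Summing these errors,
\[\|T_6^{v_6}\cdots T_1^{v_1}-f\|_Z<14\eta.\]

It remains to check that $v_i\in V$. Both $A$ and $T_i^{-1}A$ lie in $P_i$, so the three inequalities defining $e_i$ and $v_i$ give
\[\|v_i^{-1}-z_{i-1}\beta_i\|_A<2\eta,\qquad\|v_i^{-1}-z_i\beta_iT_i^{-1}\|_A<2\eta.\]
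Recall that $\|\beta_1-\iota\|_A<\delta$ and $\|\beta_iT_i^{-1}-\beta_{i+1}\|_A\le\delta$. Hence
\[\|v_1^{-1}-\iota\|_A<\delta+3\eta,\qquad\|v_{i+1}^{-1}-v_i^{-1}\|_A<\delta+4\eta.\]
So $\|v_i-\iota\|_A=\|v_i^{-1}-\iota\|_A<6\delta+24\eta<7\delta$. As $Z$ may be arbitrarily large and $\eta$ arbitrarily small, $f$ lies in the required closure.
\end{proof}

We can now conclude.

\begin{thmB}
The product of any $12$ conjugacy classes of $\Iso(\Gu)\setminus\{\pm1\}$ is equal to $\Iso(\Gu)$. Hence the only non-trivial proper normal subgroup of $\Iso(\Gu)$ is $\{\pm1\}$.
\end{thmB}

\begin{thmC}
The product of any $12$ non-trivial conjugacy classes of $\Aut(\Po)$ is equal to $\Aut(\Po)$. Hence $\Aut(\Po)$ is simple.
\end{thmC}

\begin{proof}[Proof of Theorems B and C]
Apply Lemma \ref{l:cat} with $\mathcal N=G\setminus\{\pm1\}$ and $n=6$. As $A$ and $\delta$ vary, the sets $V$ in Proposition \ref{p:gp} form a neighbourhood basis of the identity, which gives condition (i). Taking $A$ to be the smallest subspace gives condition (ii). Finally, in case $\Po$ the operator $-1$ does not belong to $G$.
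\end{proof}

\section{Further questions}\label{s:qns}

Our results concern three particular structures. They do not give a method for arbitrary $\omega$-categorical structures, which is the setting of the questions in \cite[Section 8]{BSWY26}. In particular, Step 2 fails when a definable order forbids the cycle from closing.

Countable existentially closed groups are \Fr{} structures in which, as in $H$, all partial isomorphisms between finitely generated subgroups are inner. Our proof of Theorem A uses strong amalgamation, and we do not have this for their finitely generated subgroups.

\begin{qn}
Is $\Out(E)$ simple for every countable existentially closed group $E$?
\end{qn}

The space $\Gu$ and the simplex $\Po$ have non-commutative analogues (see \cite{Lup18}). The extreme functionals of Lemma \ref{l:interp} would there have to be replaced by matrix-valued maps.

\begin{qn}
Are the automorphism groups of the non-commutative Gurarij space and the non-commutative Poulsen simplex simple modulo scalars?
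\end{qn}

We have not tried to optimise the constants.

\begin{qn}
What are the least numbers which can replace $20$ and $12$ in Theorems A, B and C?
\end{qn}

\end{document}
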